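\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ek}{E_{\mathrm{kin}}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\les}{\lesssim}
\newcommand{\step}[1]{\medskip\noindent\emph{\textbf{#1}}}

\title{Sharp energy asymptotics and the branched transport limit\\ for type-I superconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the three-dimensional Ginzburg--Landau energy of a thick type-I superconducting plate in a weak perpendicular field. In the cross-over between uniform and non-uniform branching we prove, for every $\kappa<1/\sqrt2$, that it $\Gamma$-converges to the branched transport functional with an $H^{-1/2}$ boundary penalization. This model had only been obtained formally. Our comparison between the two energies is uniform in the width of the sample and extends to arbitrarily weak fields. It gives the ground state energy with its sharp constant in the whole weak-field regime, including non-uniform branching.
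\end{abstract}

\section{Introduction}

A superconductor is of type I when its Ginzburg--Landau parameter $\kappa$ is smaller than $1/\sqrt2$. Interfaces between the normal and the superconducting phase then carry a positive energy \cite{GL}, and a perpendicular field crosses a plate through normal domains. Landau \cite{Landau} predicted that these domains split repeatedly near the faces of the plate. Scaling laws supporting this picture were proved for a sharp interface model in \cite{CKO,CCKO} and for the Ginzburg--Landau energy in \cite{COS}. For weak fields they reveal two regimes. In the uniform one the flux is evenly spread on the faces, while in the non-uniform one it is carried by isolated trees.

To our knowledge, only one corner of this diagram is understood beyond the scaling law. Conti, Goldman, Otto and Serfaty \cite{CGOS} derived a branched transport problem with prescribed uniform boundary data. They let $\kappa\to0$, stay deep inside the uniform regime, and take a sample whose width is comparable to the distance between the flux tubes. In the cross-over between the two regimes, formal computations replace the boundary condition by an $H^{-1/2}$ penalization. De Philippis, Goldman and Ruffini \cite{DGR} and Cosenza, Goldman and Koser \cite{CGK} studied this model in connection with the conjecture of Conti, Otto and Serfaty that its boundary measures have dimension $8/5$. Both papers leave its derivation open. The extension to the non-uniform regime is raised in \cite{CGOS}. Our purpose is to derive the model for every $\kappa<1/\sqrt2$, and to show that it gives the exact leading order of the ground state energy of wide samples in all weak-field regimes.

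Let us describe the two models (see Section \ref{sec:prelim} for details). Fix $\kappa\in(0,1/\sqrt2)$ and let $b_c=\kappa/\sqrt2$ be the critical field. The sample is $\Tor_L\times(-T,T)$ with $\Tor_L=(\R/L\Z)^2$. The applied field is $be_3$ with $b>0$, and we always assume the quantization condition $bL^2\in2\pi\N$. With $\nabla_Au=\nabla u-iAu$ and $B=\curl A$, the Ginzburg--Landau energy minus its bulk part is
\[
F(u,A)=\int_{\Tor_L\times(-T,T)}\Big[|\nabla_Au|^2+\frac{\kappa^2}2(1-|u|^2)^2\Big]+\int_{\Tor_L\times\R}|B-be_3|^2-2TL^2(2b_cb-b^2).
\]
For fixed $\kappa\le1/2$, weak fields and large samples, the scaling law of \cite{COS} reads
\begin{equation}\label{scaling}
\inf F\sim L^2\min\big(b^{2/3}T^{1/3},\,bT^{3/7}\big).
\end{equation}
In the reduced model the flux is a curve of measures $\mu_t=\sum_i\varphi_i\delta_{X_i}$ on $\Tor_\ell$, of constant mass $|\mu|$, and
\[
\E_{\lambda,\ell}(\mu)=I(\mu)+\lambda\big(\|\mu_{-1}\|_\ell^2+\|\mu_1\|_\ell^2\big),\qquad I(\mu)=\int_{-1}^1\sum_i\big[\varphi_i^{1/2}+\varphi_i|\dot X_i|^2\big]dt.
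\]
Here $\|\sigma\|_\ell$ is the $\dot H^{-1/2}$ norm of $\sigma$ minus its mean. The value $\lambda=\infty$ stands for the constraint that $\mu_{\pm1}$ be uniform. For $\ell=\infty$ we work on $\R^2$, with $\|\sigma\|_\infty^2=\iint|y-z|^{-1}d\sigma d\sigma$. We define the energy per unit area and the energy per unit flux by
\[
e(\lambda)=\inf_{\ell<\infty}\ \inf_{|\mu|=\ell^2}\frac{\E_{\lambda,\ell}(\mu)}{\ell^2},\qquad e_0=\inf_{|\mu|>0}\frac{\E_{1,\infty}(\mu)}{|\mu|}.
\]
These do not depend on $\kappa$. Finally, let $S=S(\kappa)>0$ be the classical surface tension of the one-dimensional interface, see \eqref{defS}, and set
\[
K=2S\sqrt{\frac\pi{b_c}},\qquad L_*=\Big(\frac{KT^2}{b_c}\Big)^{1/3}b^{-1/6},\qquad \lambda_*=\frac{bT}{2\pi b_cL_*}\sim(bT^{2/7})^{7/6}.
\]

Our first result turns \eqref{scaling} into an asymptotic formula.

\begin{thm}\label{thm:energy}
Let $0<\kappa<1/\sqrt2$. Along every sequence of parameters such that $b\to0$, $T\to\infty$ and $L/\max(b^{-1/6}T^{2/3},b^{-1/2}T^{4/7})\to\infty$,
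\begin{equation}\label{main}
\inf F=(1+o(1))\,L^2\,(4\pi S^2b^2T)^{1/3}\,e(\lambda_*).
\end{equation}
The function $e$ is positive, concave and nondecreasing, and $e_0,e(\infty)\in(0,\infty)$. In the two extreme regimes,
\[
\frac{\inf F}{L^2}=(1+o(1))\begin{cases}e(\infty)\,(4\pi S^2)^{1/3}\,b^{2/3}T^{1/3}&\text{if }bT^{2/7}\to\infty,\\[2pt] e_0\,(4S^4/b_c)^{1/7}\,b\,T^{3/7}&\text{if }bT^{2/7}\to0.\end{cases}
\]
\end{thm}

No relation between $b$ and $T$ is required. The condition on $L$ says that the sample contains many trees. Our second result is the derivation of the model. For families of distributions on $\Tor_\ell$ we write $\beta\to\mu$ if every Fourier coefficient of $\beta_t$ converges to that of $\mu_t$, uniformly in $t\in[-1,1]$.

\begin{thm}\label{thm:gamma}
Let $0<\kappa<1/\sqrt2$ and consider a sequence of parameters with $b\to0$, $\lambda_*\to\bar\lambda\in(0,\infty]$ and $L/L_*\to\ell\in(0,\infty)$. Set $E_*=KTb^{1/2}L_*$, and associate to $(u,A)$ the rescaled flux $\beta_t(y)=b^{-1}B_3(Ly/\ell,Tt)$.
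\begin{itemize}
\item[(i)] If $F(u,A)\les E_*$, then $\beta\to\mu$ along a subsequence. Every such limit is a curve of positive measures of mass $\ell^2$, and $\liminf F(u,A)/E_*\ge\E_{\bar\lambda,\ell}(\mu)$ along that subsequence.
\item[(ii)] For every curve $\mu$ of mass $\ell^2$ and finite energy there are $(u,A)$ such that $\beta\to\mu$ and $F(u,A)/E_*\to\E_{\bar\lambda,\ell}(\mu)$.
\end{itemize}
\end{thm}

\begin{remark}
After rescaling to the unit torus, $\ell^{-5/2}\E_{\lambda,\ell}$ is the functional of \cite{DGR} with half-thickness $\ell^{-3/2}$ and boundary weight $\lambda\ell^{1/2}$. For $\lambda=\ell^{-1/2}$ it is the functional of \cite{CGK} with $d=2$ and $s=1/2$. Hence all these functionals arise as limits.
\end{remark}

\begin{remark}
By Theorem \ref{thm:gamma}, the fluxes of (almost) minimizers of $F$ converge along subsequences to minimizers of $\E_{\bar\lambda,\ell}$. Each term of the energy then converges, so the fluxes on the faces converge strongly in $H^{-1/2}$. Results on the reduced model thus become results on limits of Ginzburg--Landau ground states. One example is the lower bound $3/2$ for the dimension in \cite[Theorem 1.3]{DGR}. We do not study the dimension here.
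\end{remark}

Let us comment on the proofs. The first difficulty is that for fixed $\kappa$ the field penetrates the interface, so that one cannot reduce to a Modica--Mortola energy through the Meissner condition as in \cite{CGOS}. For the two-dimensional functional, convergence to a perimeter at fixed $\kappa$ is the subject of \cite{CGZ}. We use instead a calibration built from the one-dimensional profile (Lemma \ref{lem:slice}), which has no error term.

The main difficulty is that in Theorem \ref{thm:energy} the number of trees is unbounded and their density may vanish. There is then no global compactness, errors must be small compared with the flux and not with the volume, and the boundary term has long range. We therefore replace the magnetic field by the vorticity. The latter is close in $L^1$ to a solution of the continuity equation, whose energy we control after coarse-graining the perimeter (Proposition \ref{prop:lower}). The coarse-graining is removed by a localization of paths (Lemma \ref{lem:uniform}). The boundary term is not localized in this argument. We handle it by a balayage, and we reach dilute configurations by superposing random translates.

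For the upper bound we approximate any curve by a finite network, by sampling its paths, and we thicken the network into quantized flux tubes. The passage through rectangles at the junctions follows \cite{CGOS}. The self-similar boundary layers and the definition of the phase follow \cite{CCKO,COS}.

Section \ref{sec:prelim} collects the properties of the two functionals. In Section \ref{sec:main} we state the two comparison results, Propositions \ref{prop:lower} and \ref{prop:upper}, and deduce the theorems from them. They are proved in Sections \ref{sec:lower} and \ref{sec:upper}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Constants in $\les$ and $\sim$ may depend on $\kappa$ and on the constants in the hypotheses. We omit the index of sequences. We write $x=(x',x_3)$, and a prime on a vector denotes its horizontal part. We let $D_r(y)$ be the open disk, $|\sigma|$ the total variation of a measure, and $\Tor_\infty=\R^2$. A grid of mesh $h$ is a partition into half-open squares $Q$ of side $h$, with centers $c_Q$.

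\subsection{Negative Sobolev norms}
For $\ell<\infty$ and $\widehat\sigma(\xi)=\int_{\Tor_\ell}e^{-2\pi i\xi\cdot y}d\sigma$ we set
\[
\|\sigma\|_\ell^2=\ell^{-2}\sum_{\xi\in\ell^{-1}\Z^2\setminus\{0\}}|\xi|^{-1}|\widehat\sigma(\xi)|^2.
\]
For a positive measure this equals $\iint\Gamma_\ell(y-z)d\sigma d\sigma$. The kernel is continuous away from $0$ and, with $|y|$ the periodic distance,
\begin{equation}\label{kernel}
\Gamma_\ell(y)=|y|^{-1}+O(\ell^{-1}).
\end{equation}
The square of the dual seminorm is a universal multiple of $\int_{\Tor_\ell}\int_{\R^2}|\psi(y+z)-\psi(y)|^2|z|^{-3}dzdy$. The second item below is a variant of \cite[Lemma 4.4]{COS}, and the third is a form of partial balayage.

\begin{lemma}\label{lem:sob}
\begin{itemize}
\item[(i)] Let $\ell\le\infty$, $\sigma\ge0$ and $\|\sigma\|_\ell<\infty$. Let $\sigma^h$ be obtained by averaging $\sigma$ on the cells of a grid of mesh $h$. Then $\|\sigma^h\|_\ell\to\|\sigma\|_\ell$ as $h\to0$.
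\item[(ii)] Let $\ell<\infty$, let $Q_i\subset\Tor_\ell$ be disjoint squares and let $E_i\subset Q_i$. Then
\[
\Big\|\sum_im_i\Big(\frac{\chi_{E_i}}{|E_i|}-\frac{\chi_{Q_i}}{|Q_i|}\Big)\Big\|_\ell^2\les\sum_im_i^2|E_i|^{-1/2}.
\]
\item[(iii)] Let $\ell<\infty$ and let $\beta\in L^\infty(\Tor_\ell)$ have mean $\rho>0$. There is $\sigma$ of mean $\rho$ with $0\le\sigma\le\beta_+$ and $\|\sigma\|_\ell\le\|\beta\|_\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The average of the kernel over the cells of $y$ and $z$ is $O(|y-z|^{-1})$ and converges off the diagonal. Dominated convergence applies.

(ii) By H\"older's inequality and the scale invariant embedding of $\dot H^{1/2}(Q_i)$ in $L^4(Q_i)$ modulo constants, the averages of a test function $\psi$ on $E_i$ and on $Q_i$ differ by at most $C|E_i|^{-1/4}\|\psi\|_{\dot H^{1/2}(Q_i)}$. Sum over $i$ and use the Cauchy--Schwarz inequality.

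(iii) Let $\sigma$ minimize $\|\sigma\|_\ell$ under the stated constraints and let $V=\Gamma_\ell*\sigma$. By optimality there is $c\in\R$ such that $\sigma=0$ on $\{V>c\}$ and $\sigma=\beta_+$ on $\{V<c\}$. Hence
\[
-\rho\int(V-c)_+=\int(\sigma-\rho)(V-c)_+=\langle V,(V-c)_+\rangle_{\dot H^{1/2}}\ge0,
\]
by the integral form of the seminorm. Thus $V\le c$, and $\int V(\beta-\sigma)=\int_{\{V<c\}}(c-V)\beta_-\ge0$. Expanding $\|\sigma+(\beta-\sigma)\|^2_\ell$ gives the claim.
\end{proof}

\subsection{The internal energy functional}
A \emph{curve} is a weakly continuous family $(\mu_t)$ of positive measures of constant finite mass on a compact time interval. If $\ell=\infty$ we ask that the supports stay in a compact set. We set $P(\sigma)=\sum_y\sigma(\{y\})^{1/2}$ if $\sigma$ is purely atomic and $P(\sigma)=\infty$ otherwise. Then $I(\mu)=\int P(\mu_t)dt+\Ek(\mu)$, where
\[
\Ek(\mu)=\inf\Big\{\iint|v|^2d\mu_tdt:\ \partial_t\mu+\nabla\cdot(v\mu)=0\Big\}.
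\]
We use the following standard facts \cite[Chapter 8]{AGS}. On a compact set, curves of bounded mass and kinetic energy are compact for weak convergence, uniformly in $t$, and $\Ek$ is lower semicontinuous. By the superposition principle, $\Ek(\mu)$ is the minimum of $\iint|\dot\gamma|^2dt\,d\Pi(\gamma)$ over the measures $\Pi$ on paths with time marginals $\mu_t$. An optimal $\Pi$ is said to represent $\mu$.

We recall the usual dyadic tree, see for instance \cite[Proposition 5.2]{CGOS}. Fix a grid of mesh $h$ and $\delta>0$. Let $c_i(y)$ be the center of the dyadic subcell of side $2^{-i}h$ containing $y$. The \emph{dyadic path} to $y$ moves affinely from $c_i(y)$ to $c_{i+1}(y)$ in time $2\delta3^{-i-1}$, for $i=0,1,\dots$, and reaches $y$ at time $\delta$. Let $\sigma$ live on a square or a torus of side $R\ge h$. The dyadic paths join $\sum_Q\sigma(Q)\delta_{c_Q}$ to $\sigma$. At stage $i$ there are $O(4^iR^2/h^2)$ atoms, so that $P\les2^iR|\sigma|^{1/2}/h$. Since $\sum(2/3)^i$ and $\sum(3/4)^i$ converge, the resulting curve satisfies
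\begin{equation}\label{tree}
I\les\frac{\delta R|\sigma|^{1/2}}h+\frac{h^2|\sigma|}\delta.
\end{equation}
Define the cost of irrigating $\sigma$ by $\C(\sigma)=\inf\{I(\mu):\mu\text{ is a curve on }[0,1],\ \mu_1=\sigma\}$. No condition is imposed on $\mu_0$.

\begin{lemma}\label{lem:cost}
The cost $\C$ is nondecreasing and subadditive. Let $\sigma,\sigma'$ live on a square or a torus of side $R\ge1$. Then
\begin{equation}\label{costbound}
\C(\sigma)\les R|\sigma|^{1/2}/h+h^2|\sigma|\qquad\text{for }0<h\le1.
\end{equation}
If $|\sigma|,|\sigma'|\le\Lambda R^2$, then for every grid of mesh $h\le1/4$,
\begin{equation}\label{costcont}
|\C(\sigma)-\C(\sigma')|\les_\Lambda h^{1/2}R^2+R\Big(\sum_Q|\sigma(Q)-\sigma'(Q)|\Big)^{1/2}.
\end{equation}
In particular $\C$ is weakly continuous on a fixed square.
\end{lemma}

\begin{proof}
Subadditivity follows from that of $I$. If $\sigma'\le\sigma$, we multiply a representing measure by $\frac{d\sigma'}{d\sigma}(\gamma(1))$ to get $\C(\sigma')\le\C(\sigma)$. Estimate \eqref{costbound} is \eqref{tree} with $\delta=1$ and a mesh in $[h/2,h]$.

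For \eqref{costcont}, multiply $\sigma$ and $\sigma'$ in each cell by constants, so as to obtain $\tilde\sigma\le\sigma$ and $\tilde\sigma'\le\sigma'$ with cell masses $\min(\sigma(Q),\sigma'(Q))$. Let $\delta=h^{3/2}$. Irrigate $\tilde\sigma$ in time $1-2\delta$, go to the centers along reversed dyadic paths, and then to $\tilde\sigma'$ along dyadic paths. Since $\C(\sigma)\les_\Lambda R^2$, this gives $\C(\tilde\sigma')\le\C(\sigma)+C_\Lambda h^{1/2}R^2$. Now apply \eqref{costbound} with $h=1$ to $\sigma'-\tilde\sigma'$, and exchange the roles of $\sigma$ and $\sigma'$. For the last claim, use grids whose lines are negligible for the limit measure.
\end{proof}

\begin{lemma}[Cutting]\label{lem:cut}
Let $\mu$ be a curve on $\Tor_\ell$, defined on $[0,1]$ or $[-1,1]$, with $\Ek(\mu)<\infty$, and let $4\le R\le\ell<\infty$. There are a grid of mesh in $[R,2R]$ and a decomposition into curves $\mu=\mu'+\sum_Q\mu^Q$ such that $\mu^Q$ stays in $Q$ at distance at least $1$ from $\partial Q$, and
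\[
\sum_Q\Ek(\mu^Q)\le\Ek(\mu),\qquad|\mu'|\les R^{-1}(|\mu|+\Ek(\mu)).
\]
\end{lemma}

\begin{proof}
Represent $\mu$ by $\Pi$ and translate the grid at random. A path comes within distance $1$ of the grid lines with probability $\les R^{-1}(1+\int|\dot\gamma|)\les R^{-1}(1+\int|\dot\gamma|^2)$. These paths form $\mu'$, and the others are sorted according to their cell. Some translation does at least as well as the average.
\end{proof}

\subsection{The energy density of the reduced model}
Let $e(\rho,\lambda)$ be defined as $e(\lambda)$, but with $|\mu|=\rho\ell^2$. Periodic repetition preserves the energy per area, so the infimum may be restricted to large $\ell$. Reflecting a curve at $t=0$ shows that
\begin{equation}\label{half}
\tfrac12\ell^2e(\rho,\lambda)\le\C(\sigma)+\lambda\|\sigma\|_\ell^2\qquad\text{if }\sigma\ge0,\ |\sigma|=\rho\ell^2.
\end{equation}
Multiplying masses by $c$ and lengths by $c^{-1/4}$ multiplies $I$ by $c^{1/2}$ and the squared norms by $c^{9/4}$. Therefore
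\begin{equation}\label{escale}
e(\rho,\lambda)=\rho^{2/3}e(\rho^{7/6}\lambda).
\end{equation}

\begin{proposition}\label{prop:e}
The function $e$ is positive, finite, concave and nondecreasing. It is continuous on $(0,\infty]$, and
\[
\lim_{\lambda\to0}\lambda^{-2/7}e(\lambda)=\lim_{\rho\to0}\frac{e(\rho,1)}\rho=e_0\in(0,\infty).
\]
\end{proposition}

\begin{proof}
By \eqref{tree}, $e(\infty)$ and $e_0$ are finite. As an infimum of nondecreasing affine functions, $e$ is concave, nondecreasing and continuous on $(0,\infty)$.

\step{Step 1: Large $\lambda$.} Take an almost optimal $\mu$ on $\Tor_\ell$ with $\ell\ge1$, so that $\|\mu_{\pm1}\|^2_\ell\les\ell^2/\lambda$. Let $\chi_h$ be the uniform probability density on a square of side $h$. The average of $\sum_Q|\mu_1(Q)-h^2|$ over the translations of a grid of mesh $h$ is $\|\chi_h*\mu_1-1\|_{L^1}$. Since $|\widehat\chi_h(\xi)|^2\les(h|\xi|)^{-1}$, it is $\les\ell^2(h\lambda)^{-1/2}$. The same holds for $\mu_{-1}$. By \eqref{half} and \eqref{costcont},
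\[
\ell^2e(\infty)\le2\C(1)\le I(\mu)+C\ell^2\big(h^{1/2}+(h\lambda)^{-1/4}\big).
\]
Taking $h\sim\lambda^{-1/3}$ gives $e(\lambda)\to e(\infty)$.

\step{Step 2: Small $\rho$.} Placing a planar curve in a torus with $\ell^2=|\mu|/\rho$ and using \eqref{kernel} gives $\limsup e(\rho,1)/\rho\le e_0$. For the converse we compare with a Yukawa kernel, as is done for the liquid drop model in \cite{EFK}. Take a curve on a large torus with $|\mu|=\rho\ell^2$ and $\E_{1,\ell}(\mu)\les|\mu|$, and apply Lemma \ref{lem:cut}. The kernel $e^{-a|y|}/|y|$ is positive, with Fourier transform $2\pi(a^2+4\pi^2|\xi|^2)^{-1/2}\le|\xi|^{-1}$. Periodizing it and accounting for the zero mode, we find
\[
\|\mu_{\pm1}\|_\ell^2\ge e^{-3aR}\sum_Q\|\mu^Q_{\pm1}\|_\infty^2-\frac{2\pi\rho}a|\mu|.
\]
Since $\sum_QI(\mu^Q)\le I(\mu)$, this yields $\E_{1,\ell}(\mu)/|\mu|\ge e^{-3aR}(1-C/R)e_0-4\pi\rho/a$. Let $\rho\to0$, then $a\to0$, then $R\to\infty$. The two limits in the statement agree by \eqref{escale}.

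\step{Step 3: Positivity.} Let $\mu$ be a planar curve of mass $m$ with $I(\mu)\le m/8$. Choose $t\in(0,1)$ with $P(\mu_t)\le m/8$. The atoms of $\mu_t$ of mass at most $1$ carry at most $m/8$, and so do the paths with $|\gamma(1)-\gamma(t)|>1$. Hence a mass $m/2$ at least is carried by atoms with $\varphi_i>1$, half of whose mass ends within distance $1$ of the atom. Each of them contributes at least $\varphi_i^2/8\ge\varphi_i/8$ to $\|\mu_1\|_\infty^2$. Thus $e_0\ge1/16$, and $e>0$ by Step 2 and monotonicity.
\end{proof}

\subsection{The Ginzburg--Landau energy and the surface tension}
A pair $(u,A)$ is admissible if $u\in H^1_{\rm loc}(\R^2\times[-T,T];\mathbb C)$, $A\in H^1_{\rm loc}(\R^3;\R^3)$, and
\[
f=|u|,\qquad j=\operatorname{Im}(\bar u\nabla_Au),\qquad B=\curl A
\]
are $L$-periodic in $x'$. Truncating $|u|$ at $1$ does not increase $F$ and does not change $B$, so we assume $f\le1$. Let $q=j/f^2$ on $\{f>0\}$ and $q=0$ elsewhere. Then
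\begin{equation}\label{curlj}
|\nabla_Au|^2=|\nabla f|^2+f^2|q|^2,\qquad\curl j=2f\nabla f\times q-f^2B.
\end{equation}
Since $B$ is divergence free, $B_3$ has a trace on each horizontal plane. If $F<\infty$, its flux through a period is $bL^2$. With $W(f)=b_c^2(1-f^2)^2$ we get
\begin{equation}\label{split}
\begin{gathered}
F=\int_{|x_3|<T}\big[g+|(\nabla_Au)_3|^2+|B'|^2\big]+\int_{|x_3|>T}|B-be_3|^2,\\
g=|\nabla'_Au|^2+B_3^2+W(f)-2b_cB_3.
\end{gathered}
\end{equation}
By a computation in Fourier series, the last integral is at least $\frac1{2\pi}\sum_\pm\|B_3(\cdot,\pm T)\|_L^2$. Equality holds when $B-be_3$ is the gradient of the decaying harmonic extension.

For one-dimensional configurations $g$ becomes $g_1(f,q)=f'^2+f^2q^2+q'^2+W(f)+2b_cq'$, where primes now denote derivatives. By \cite{CHMO}, the system
\[
f_*''=f_*q_*^2-\kappa^2f_*(1-f_*^2),\qquad q_*''=f_*^2q_*
\]
has a solution on $\R$ such that $f_*$ increases from $0$ to $1$, $q_*>0$ tends to $0$ at $+\infty$, and $B_*=-q_*'$ decreases from $b_c$ to $0$. The first integral of the system shows that the two expressions for $U$ below agree. We set
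\begin{equation}\label{defS}
U=f_*'^2-f_*^2q_*^2=W(f_*)-B_*^2,\qquad S=2\int_\R U.
\end{equation}
The inequality $U>0$ is the analogue for walls of \cite[Proposition 1]{GS}.

\begin{lemma}\label{lem:profile}
We have $U>0$ and $S=\int_\R g_1(f_*,q_*)\in(0,\infty)$. For each $\theta>0$ there are Lipschitz functions $(\bar f,\bar q)$ with $0\le\bar f\le1$, equal to $(0,-b_cx)$ near $-\infty$ and to $(1,0)$ near $+\infty$, such that $\int_\R g_1(\bar f,\bar q)\le S+\theta$.
\end{lemma}

\begin{proof}
The function $Z=b_c(1-f_*^2)-B_*$ has the sign of $U$. Where $Z\le0$ we have $f_*'\le f_*q_*$, and so
\[
Z'=f_*^2q_*-2b_cf_*f_*'\ge(1-2b_c)f_*^2q_*>0,
\]
since $2b_c=\sqrt2\kappa<1$. If $Z(x_0)\le0$, then $Z$ is negative and increasing on $(-\infty,x_0)$, which contradicts $Z(-\infty)=0$. Thus $U>0$. Moreover $U\le f_*'W(f_*)^{1/2}\le b_cf_*'$, so $S<\infty$.

Near $-\infty$, $q_*$ grows linearly and $f_*''\ge f_*$. Hence $f_*$, $f_*'$ and $b_c-B_*=\int_{-\infty}^xf_*^2q_*$ decay exponentially. As $g_1(f_*,q_*)=2U+2(q_*(b_c-B_*))'$, the formula for $S$ follows. Now keep the profile on $[-\Lambda,\Lambda]$. On the right, cut off $1-f_*$ and $q_*$ over a unit length. On the left, cut off $f_*$ over a unit length and continue $q_*$ with slope $-b_c$. The energy outside $[-\Lambda,\Lambda]$ tends to $0$ as $\Lambda\to\infty$. A translation gives $(\bar f,\bar q)$.
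\end{proof}

Define $H$ and $w$ on $(0,1)$ by $H(f_*)=B_*$ and $w(f_*)=2U/f_*'$. Then $H(0+)=b_c$, $H(1-)=0$ and $H'(f_*)=-f_*^2q_*/f_*'$. From \eqref{defS} and $U>0$ we get $|H'(s)|<s$, $H^2<W$ and
\begin{equation}\label{w}
w(s)=2\Big(1-\frac{H'(s)^2}{s^2}\Big)^{1/2}\big(W(s)-H(s)^2\big)^{1/2}\le2b_c,\qquad\int_0^1w=S.
\end{equation}

\begin{lemma}\label{lem:slice}
For an admissible pair of finite energy, on almost every horizontal slice of the sample,
\begin{gather}
\int_{\Tor_L}|\nabla'_Au|^2+\big(B_3-b_c(1-f^2)\big)^2+f^2(1-f^2)^2\les\int_{\Tor_L}g,\label{apriori}\\
\int_0^1w(s)\Per(\{f<s\})\,ds\le\int_{\Tor_L}g.\label{calib}
\end{gather}
\end{lemma}

\begin{proof}
Let $\zeta$ be Lipschitz with $\zeta(0)=0$ and $|\zeta'(s)|\les s$. We claim that
\begin{equation}\label{ibp}
\int_{\Tor_L}\zeta(f)B_3=\int_{\Tor_L}\zeta'(f)(\nabla f\times q)_3.
\end{equation}
If $\zeta$ vanishes near $0$, test the third component of \eqref{curlj} with $\zeta(f)/f^2\in H^1\cap L^\infty$. In general, apply this to $\zeta(\max(\cdot,s))-\zeta(s)$ and let $s\to0$ by dominated convergence.

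We have $g=|\nabla_A'u|^2+(B_3-b_c(1-f^2))^2-2b_cf^2B_3$. The choice $\zeta(s)=s^2$ gives Bogomolny's inequality $\int f^2B_3\le\int|\nabla_A'u|^2$. Since $2b_c<1$, the first two terms in \eqref{apriori} are controlled. The choice $\zeta(s)=s^2(1-s^2)$ gives
\[
b_c\int f^2(1-f^2)^2\le C\int|\nabla_A'u|^2+\int f^2(1-f^2)\,|B_3-b_c(1-f^2)|,
\]
and Young's inequality controls the third term. Finally, $\zeta=b_c-H$ gives
\begin{align*}
\int g&=\int|\nabla'f|^2+f^2|q'|^2+2H'(f)(\nabla f\times q)_3+B_3^2-2H(f)B_3+W(f)\\
&\ge\int_{\{0<f<1\}}\Big(1-\frac{H'(f)^2}{f^2}\Big)|\nabla'f|^2+W(f)-H(f)^2\ \ge\int_{\{0<f<1\}}w(f)|\nabla'f|.
\end{align*}
Here $q'=(q_1,q_2)$, and we minimized pointwise in $q'$ and $B_3$. The coarea formula yields \eqref{calib}.
\end{proof}

\section{From the comparison of the two energies to the main results}\label{sec:main}

\subsection{A coarse-grained internal energy}
For $0<\eta<\ell/2$ let $\phi_\eta(m)=\min(m/\eta,m^{1/2})$ and
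\[
P_\eta(\sigma)=\frac1{\pi\eta^2}\int\phi_\eta\big(\sigma(D_\eta(y))\big)dy,\qquad I_\eta(\mu)=\int P_\eta(\mu_t)dt+\Ek(\mu).
\]
The functional $P_\eta$ is nondecreasing and subadditive. It is additive on measures whose supports are $2\eta$ apart. If $\psi$ is a mollifier supported in $D_d(0)$ with $d\le\eta$, then
\begin{equation}\label{Plip}
|P_\eta(\sigma)-P_\eta(\sigma')|\le\eta^{-1}|\sigma-\sigma'|,\qquad P_\eta(\psi*\sigma)\le P_\eta(\sigma)+Cd\eta^{-2}|\sigma|.
\end{equation}
Indeed, $\phi_\eta$ is $\eta^{-1}$-Lipschitz and $(\psi*\sigma)(D_\eta(y))\le\sigma(D_{\eta+d}(y))$.

\begin{lemma}\label{lem:lsc}
If $\eta\to0$ and curves $\mu^\eta$ on a fixed compact set converge weakly to a curve $\mu$ at every time, then $I(\mu)\le\liminf I_\eta(\mu^\eta)$.
\end{lemma}

\begin{proof}
By Fatou's lemma it suffices to show that $P(\sigma)\le\liminf P_\eta(\sigma^\eta)$ when $\sigma^\eta\rightharpoonup\sigma$. We may assume that the liminf is a finite limit, and that the densities $\nu^\eta=(\pi\eta^2)^{-1}\phi_\eta(\sigma^\eta(D_\eta(\cdot)))$ converge weakly to a measure $\nu$. For an open disk $D$ with $\sigma^\eta(D)>0$, concavity gives
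\[
\phi_\eta\big(\sigma^\eta(D_\eta(y))\big)\ge\frac{\sigma^\eta(D\cap D_\eta(y))}{\sigma^\eta(D)}\phi_\eta(\sigma^\eta(D)).
\]
Integrating over the $\eta$-neighborhood of $D$ and passing to the limit, we get $\nu(\overline D)\ge\sigma(D)^{1/2}$. Hence $\sigma(\overline D)\le\nu(\overline D)^2$ for all small closed disks. We conclude as in \cite[Lemma I.2]{Lions}. By differentiation of measures, $\sigma\ll\nu$ with a density that vanishes off the atoms of $\nu$. So $\sigma$ is atomic, and $\sigma(\{y\})^{1/2}\le\nu(\{y\})$ for every $y$.
\end{proof}

The next lemma is a substitute for Lemma \ref{lem:lsc} on large tori.

\begin{lemma}\label{lem:uniform}
Let $\eta\to0$ and $\ell\to\infty$. Uniformly over the curves $(\mu_t)_{t\in[0,1]}$ on $\Tor_\ell$ with $|\mu|+I_\eta(\mu)\les\ell^2$,
\[
\C(\mu_1)\le I_\eta(\mu)+o(\ell^2).
\]
\end{lemma}

\begin{proof}
Fix $R\ge4$ and apply Lemma \ref{lem:cut}. Then $\sum_QI_\eta(\mu^Q)\le I_\eta(\mu)$, and $\C(\mu_1')\les R^{-1/2}\ell^2$ by \eqref{costbound}. We regard each $\mu^Q$ as a curve in $[0,2R]^2\subset\R^2$, which can only increase $\C(\mu_1^Q)$. If $|\mu^Q|\ge R^5$, then \eqref{costbound} with $h=R^{-1/2}$ gives $\C(\mu^Q_1)\les|\mu^Q|/R$.

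We claim that for $\eta\le\eta(R)$, every curve $\nu$ in $[0,2R]^2$ with $|\nu|\le R^5$ satisfies $\C(\nu_1)\le I_\eta(\nu)+1$. Otherwise there are counterexamples $\nu^\eta$ with $\eta\to0$. By \eqref{costbound} their energies are bounded, so a subsequence converges to a curve $\nu$. Lemmas \ref{lem:lsc} and \ref{lem:cost} give $I(\nu)+1\le\lim\C(\nu_1^\eta)=\C(\nu_1)$, which is absurd.

There are at most $\ell^2/R^2$ cells. By subadditivity, $\C(\mu_1)\le I_\eta(\mu)+CR^{-1/2}\ell^2$ for small $\eta$, and $R$ is arbitrary.
\end{proof}

\subsection{Rescaling and the two comparison results}
We measure heights in units of $T$, horizontal lengths in units of $L_0$, and flux in units of $\Phi$. Set
\[
E_0=KT\Phi^{1/2},\qquad\lambda=\frac{\Phi^2}{2\pi L_0E_0},\qquad\eps^2=\frac\Phi{b_cL_0^2},\qquad M=\frac{bL^2}\Phi,\qquad\beta_t(y)=\frac{L_0^2}\Phi B_3(L_0y,Tt).
\]
Thus $M$ is the total rescaled flux, and $\eps^2$ is the rescaled section of a tube of unit flux. The units will always satisfy
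\begin{equation}\label{units}
\frac{b_c\Phi L_0^2}{TE_0}\to1,\qquad\eps\to0,\qquad\lambda\gtrsim1.
\end{equation}
It follows that
\begin{equation}\label{sizes}
T\sim\Phi^{1/4}L_0,\qquad L_0\sim\Phi^{1/2}/\eps,\qquad\lambda\sim\eps^2\Phi^{1/4},\qquad\Phi^{-1/4}\les\eps^2.
\end{equation}

\begin{proposition}\label{prop:lower}
Assume \eqref{units}, $\ell=L/L_0\gtrsim1$ and $F(u,A)\les E_0M$. Let $\eta=\eps^{1/6}$ and let $\psi$ be a standard mollifier at scale $\eta^3$ in the variable $y$. There is a curve $\mu$ on $\Tor_\ell$ of mass $(1+o(1))M$ such that
\begin{equation}\label{lower}
I_\eta(\mu)+\lambda\big(\|\beta_{-1}\|_\ell^2+\|\beta_1\|_\ell^2\big)\le F(u,A)/E_0+o(M).
\end{equation}
Moreover, uniformly in $t\in[-1,1]$,
\begin{equation}\label{close}
\psi*\beta_t-\mu_t=r_t+\tilde r_t,\qquad\|r_t\|_{L^1}+\|\tilde r_t\|_{L^2}^2=o(M),\qquad\int\tilde r_t=0.
\end{equation}
\end{proposition}

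In the upper bound the sample is made of $p\times p$ nearly identical blocks.

\begin{proposition}\label{prop:upper}
Assume \eqref{units} and $\lambda\to\bar\lambda\in(0,\infty]$. Fix $\ell\in(0,\infty]$, finite if $\bar\lambda=\infty$, and a curve $\mu$ on $\Tor_\ell$ of mass $m>0$ and finite energy. Let $p\ge1$ be integers such that $m\Phi=2\pi\lfloor bL^2/(2\pi p^2)\rfloor$. Assume that $L/(pL_0)=\ell$ if $\ell<\infty$, and that $L/(pL_0)\to\infty$ if $\ell=\infty$. Then there are admissible pairs with
\[
\limsup\frac{F(u,A)}{p^2E_0}\le\E_{\bar\lambda,\ell}(\mu).
\]
If $p=1$ and $\ell<\infty$, they can be chosen so that $\beta\to\mu$.
\end{proposition}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:gamma}]
Take $L_0=L/\ell$ and $\Phi=bL_0^2$. Then \eqref{units} holds, $M=\ell^2$, $E_0/E_*\to1$ and $\lambda/\lambda_*\to1$. The curves given by Proposition \ref{prop:lower} have bounded kinetic energy. Along a subsequence they converge weakly, uniformly in $t$, to a curve $\mu$ of mass $\ell^2$. Since $\widehat\psi(\xi)\to1$ for each $\xi$, \eqref{close} gives $\beta\to\mu$. Now (i) follows from \eqref{lower}, Lemma \ref{lem:lsc} and Fatou's lemma for the Fourier series of $\beta_{\pm1}$. Statement (ii) follows from Proposition \ref{prop:upper} with $p=1$, together with (i).
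\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
The properties of $e$ are in Proposition \ref{prop:e}, which also shows that \eqref{main} implies the two limiting formulas. To prove \eqref{main} we may assume that $\lambda_*$ converges in $[0,\infty]$. Let $\rho=bL_0^2/\Phi$ be the rescaled mean flux. We distinguish two cases.
\begin{itemize}
\item[(A)] If $\lambda_*\to\bar\lambda>0$, take $L_0=L_*$ and $\Phi=bL_*^2$. Then $\rho=1$ and $\lambda=\lambda_*$.
\item[(B)] If $\lambda_*\to0$, take $L_0=\lambda_*^{1/7}L_*$ and $\Phi=\lambda_*^{-4/7}bL_*^2\sim T^{8/7}$. Then $\rho=\lambda_*^{6/7}\to0$ and $\lambda=1$. We set $\bar\lambda=1$.
\end{itemize}
In both cases \eqref{units} holds, and $M\to\infty$ by the assumption on $L$. The quantity $E_0M$ equals $L^2(4\pi S^2b^2T)^{1/3}$ in case (A), and $\lambda_*^{2/7}$ times this in case (B). By Proposition \ref{prop:e}, we must prove that $\inf F/(E_0M)$ tends to $e(\bar\lambda)$ in case (A) and to $e_0$ in case (B).

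\step{Step 1: Upper bound.} Let $\mu$ be a competitor for $e(\bar\lambda)$ or $e_0$, of mass $m$, on $\Tor_\ell$. Let $p=\lfloor(M/m)^{1/2}\rfloor$, so that $p^2m/M\to1$. Since $\Phi\to\infty$, the hypotheses of Proposition \ref{prop:upper} are met after multiplying $\Phi$ and $L_0$ by factors tending to $1$. Hence $\limsup\,\inf F/(E_0M)\le\E_{\bar\lambda,\ell}(\mu)/m$, and we minimize over $\mu$.

\step{Step 2: Superposition of translates.} Let now $F(u,A)\les E_0M$ and $\ell=L/L_0\to\infty$, so that $M=\rho\ell^2$. Take $\mu$ from Proposition \ref{prop:lower}. After possibly reversing time, its restriction to $[0,1]$, still denoted by $\mu$, satisfies
\[
I_\eta(\mu)+\lambda\|\psi*\beta_1\|_\ell^2\le\frac F{2E_0}+o(M).
\]
In case (A) let $k=1$. In case (B) fix $\rho_0>0$ and let $k=\lfloor\rho_0/\rho\rfloor$. In both cases $kM\sim\ell^2$. Choose $k$ independent uniform translations of $\Tor_\ell$. Let $\mu^\sharp$ and $\beta^\sharp$ be the sums of the corresponding translates of $\mu$ and of $\psi*\beta_1$. By subadditivity, $I_\eta(\mu^\sharp)\le kI_\eta(\mu)\les\ell^2$. The nonzero Fourier modes of different translates are independent and centered. Hence $\mathbb E\|\beta^\sharp\|_\ell^2=k\|\psi*\beta_1\|_\ell^2$. For the same reason, \eqref{close} shows that $\Delta=\|\beta^\sharp-\mu_1^\sharp\|_{L^1}$ satisfies
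\[
\mathbb E\Delta\le k\|r_1\|_{L^1}+\ell\big(k\|\tilde r_1\|_{L^2}^2\big)^{1/2}=o(\ell^2).
\]

\step{Step 3: Lower bound.} By Lemma \ref{lem:sob}(iii) there is $\sigma\ge0$ of mean $k\rho$ with $\|\sigma\|_\ell\le\|\beta^\sharp\|_\ell$ and $\sigma\le\mu_1^\sharp+(\beta^\sharp-\mu_1^\sharp)_+$. By \eqref{half} and Lemmas \ref{lem:cost} and \ref{lem:uniform},
\begin{align*}
\tfrac12\ell^2e(k\rho,\lambda)&\le\C(\mu_1^\sharp)+C(\ell\Delta^{1/2}+\Delta)+\lambda\|\beta^\sharp\|_\ell^2\\
&\le kI_\eta(\mu)+C(\ell\Delta^{1/2}+\Delta)+\lambda\|\beta^\sharp\|_\ell^2+o(\ell^2).
\end{align*}
Taking expectations and dividing by $kM/2$, we obtain
\[
\frac F{E_0M}\ge\frac{e(k\rho,\lambda)}{k\rho}-o(1).
\]
In case (A) the right-hand side tends to $e(\bar\lambda)$. In case (B) it tends to $e(\rho_0,1)/\rho_0$ by \eqref{escale}, and this tends to $e_0$ as $\rho_0\to0$.
\end{proof}

\section{From Ginzburg--Landau configurations to curves of measures}\label{sec:lower}
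This section contains the proof of Proposition \ref{prop:lower}. A vector field $V$ on the sample is rescaled to $\Tor_\ell\times(-1,1)$ by
\[
[V](y,t)=\Big(\frac{TL_0}\Phi V',\frac{L_0^2}\Phi V_3\Big)(L_0y,Tt).
\]
This preserves the condition $\nabla\cdot V=0$. It divides the $L^1$ norm of $V'$ by $\Phi L_0$ and that of $V_3$ by $\Phi T$.

\begin{proof}[Proof of Proposition \ref{prop:lower}]
By \eqref{split} and \eqref{apriori}, $F$ controls the integrals over the sample of $|\nabla_Au|^2$, $|B'|^2$, $(B_3-b_c(1-f^2))^2$ and $f^2(1-f^2)^2$. By \eqref{sizes},
\begin{equation}\label{Fsmall}
\frac F{\Phi L_0}\les\Phi^{-1/4}M,\qquad\frac F{\Phi T}\les\Phi^{-1/2}M.
\end{equation}

\step{Step 1: The vorticity.} The field $J=B+\curl j$ is divergence free and has flux $bL^2$. By \eqref{curlj}, $|J-(1-f^2)B|\le|\nabla_Au|^2$. Set
\[
(m^J,\mu^J)=[J],\qquad(m^0,\mu^0)=\big[\big((1-f^2)B',\,b_c(1-f^2)^2\big)\big].
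\]
By Young's inequality,
\[
|J_3-b_c(1-f^2)^2|\le|\nabla_Au|^2+\Phi^{-1/4}(1-f^2)^2+\Phi^{1/4}\big(B_3-b_c(1-f^2)\big)^2.
\]
With \eqref{Fsmall} this gives $\|\mu^J-\mu^0\|_{L^1}\les\Phi^{-1/4}(M+\|\mu^0\|_{L^1})$. Since $\mu^0\ge0$ and $\int\mu^J_t=M$, it follows that $\|\mu^0\|_{L^1}\les M$. Therefore
\begin{equation}\label{L1}
\|\mu^J-\mu^0\|_{L^1}+\|m^J-m^0\|_{L^1}\les\Phi^{-1/4}M\les\eta^{12}M.
\end{equation}
Moreover, by \eqref{units},
\begin{equation}\label{kin}
\iint\frac{|m^0|^2}{\mu^0}\le\frac T{b_c\Phi L_0^2}\int_{|x_3|<T}|B'|^2=\frac1{E_0}\int_{|x_3|<T}|B'|^2+o(M).
\end{equation}

\step{Step 2: The perimeter.} Let $\omega\subset\Tor_L$ have finite perimeter and let $r=\eta L_0$. Apply the planar isoperimetric inequality to $\omega\cap D_r(x')$ and integrate in $x'$. This gives
\[
\frac1{\pi r^2}\int_{\Tor_L}2\big(\pi|\omega\cap D_r(x')|\big)^{1/2}dx'\le\Per(\omega)+\frac{2|\omega|}r.
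\]
For $s\in[\eta,1-\eta]$, let $\mu^s$ be the vertical component of $[b_c\chi_{\{f<s\}}e_3]$. We have the pointwise bound $|\chi_{\{f<s\}}-(1-f^2)^2|\les\eta^{-2}f^2(1-f^2)^2$. By \eqref{Fsmall} it implies $\|\mu^s-\mu^0\|_{L^1}\les\eta^2M$. Take for $\omega$ the slices of $\{f<s\}$. The definition of $K$ and \eqref{Plip} yield
\[
\int_{-1}^1P_\eta(\mu^0_t)dt\le\int_{-1}^1P_\eta(\mu^s_t)dt+C\eta M\le\frac S{E_0}\int_{-T}^T\Per(\{f<s\})dx_3+C\Big(\frac\eps\eta+\eta\Big)M.
\]
Integrate against $w(s)/S$ over $[\eta,1-\eta]$. By \eqref{w} this weight has mass $1-O(\eta)$, so \eqref{calib} gives
\begin{equation}\label{per}
\int_{-1}^1P_\eta(\mu^0_t)dt\le\frac1{E_0}\int_{|x_3|<T}g+C\eta M.
\end{equation}

\step{Step 3: A positive solution of the continuity equation.} Let $\tau=\eta^{10}$. By \eqref{L1}, the mass of $\mu^0$ in a time interval of length $\tau$ is $\les\tau M$. By the Cauchy--Schwarz inequality, \eqref{kin} and \eqref{L1}, the $L^1$ norm of $m^J$ there is $\les\eta^5M$. Since $\partial_t\mu^J=-\nabla\cdot m^J$ and $\|\nabla\psi\|_{L^1}\les\eta^{-3}$,
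\begin{equation}\label{modulus}
\|\psi*\mu^J_t-\psi*\mu^J_{t'}\|_{L^1}\les\eta^2M\qquad\text{if }|t-t'|\le\tau.
\end{equation}
Extend $\mu^J,\mu^0$ evenly and $m^J,m^0$ oddly across $t=\pm1$, to $4$-periodic functions of $t$. The pair $(m^J,\mu^J)$ still solves the continuity equation. Let $\Psi$ be the product of $\psi$ and of an even mollifier at scale $\tau$ in time. Define
\[
z(y)=\sup_t\big(|\Psi*(\mu^J-\mu^0)|+|\Psi*(m^J-m^0)|\big)(y,t),\qquad\mu=\Psi*\mu^J+z,\qquad m=\Psi*m^J.
\]
By \eqref{L1}, $\|z\|_{L^1}\les\tau^{-1}\eta^{12}M=\eta^2M$. Since $z$ does not depend on $t$, we have $\partial_t\mu+\nabla\cdot m=0$. Also $\mu\ge\Psi*\mu^0+|\Psi*(m^J-m^0)|\ge0$. The function $|m|^2/\mu$ is convex and subadditive, so
\[
\Ek(\mu)\le\iint\frac{|\Psi*m^0|^2}{\Psi*\mu^0}+\iint|\Psi*(m^J-m^0)|\le\iint\frac{|m^0|^2}{\mu^0}+o(M).
\]
By \eqref{modulus},
\begin{equation}\label{muJ}
\sup_t\|\mu_t-\psi*\mu^J_t\|_{L^1}\les\eta^2M.
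\end{equation}
Together with \eqref{L1} and \eqref{Plip}, this gives $\int P_\eta(\mu_t)dt\le\int P_\eta(\mu_t^0)dt+C\eta M$. The exterior energy in \eqref{split} is at least $E_0\lambda\sum_\pm\|\beta_{\pm1}\|_\ell^2$. Thus \eqref{lower} follows from \eqref{kin} and \eqref{per}.

\step{Step 4: The traces.} Fix $t\in[-1,1]$. Choose a height $Tt'\in(-T,T)$ within distance $1$ of $Tt$ at which $J_3=B_3+\partial_1j_2-\partial_2j_1$ and $\int_{\Tor_L}|j|^2\les F$. Since $\nabla\cdot B=0$,
\[
B_3(\cdot,Tt)-J_3(\cdot,Tt')=-\nabla'\cdot V,\qquad V=\int_{Tt'}^{Tt}B'dx_3+(j_2,-j_1)(\cdot,Tt'),\qquad\int_{\Tor_L}|V|^2\les F.
\]
Hence $\tilde r_t=\psi*(\beta_t-\mu^J_{t'})$ has mean zero and, by \eqref{sizes},
\[
\|\tilde r_t\|_{L^2}^2\les\frac F{\eta^6\Phi^2}\les\frac{\Phi^{-3/4}}{\eps^2}M\les\eps^4M.
\]
Finally $|t-t'|\le1/T\les\eps^7\ll\tau$. So $r_t=\psi*\mu^J_{t'}-\mu_t$ has $L^1$ norm $\les\eta^2M$, by \eqref{modulus} and \eqref{muJ}.
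\end{proof}

\section{From curves of measures to Ginzburg--Landau configurations}\label{sec:upper}
We now prove Proposition \ref{prop:upper}. In this section constants may depend on the given curve $\mu$ and on $\ell$.

\subsection{Approximation by finite networks}
Fix a grid of small mesh $h$ and let $\delta=h^{3/2}$. An \emph{$h$-network} is a curve $\nu_t=\frac mk\sum_{i=1}^k\delta_{\gamma_i(t)}$ on $[-1+\delta,1-\delta]$, where the $\gamma_i$ are piecewise affine, begin and end at centers of cells, and meet the grid lines at finitely many points. Let $\bar\nu_\pm$ be obtained by spreading each atom of $\nu_{\pm(1-\delta)}$ uniformly over its cell. When speaking of convergence, we extend $\nu$ to $[-1,1]$ by its end values.

\begin{lemma}\label{lem:network}
Let $\mu$ have mass $m$ and finite energy. There are $h$-networks such that, as $h\to0$, $\nu_t\rightharpoonup\mu_t$ uniformly in $t$, $\limsup I(\nu)\le I(\mu)$ and $\|\bar\nu_\pm\|_\ell\to\|\mu_{\pm1}\|_\ell$. If $\ell<\infty$ and both $\mu_{\pm1}$ are uniform, then so are $\bar\nu_\pm$.
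\end{lemma}

\begin{proof}
\step{Step 1: The endpoints.} Represent $\mu$ by $\Pi$ and compress time to $[-1+2\delta,1-2\delta]$. Join both ends of each path to the centers of their cells by dyadic paths of duration $\delta$. By \eqref{tree}, the energy increases by $O(h^{1/2})$. The norms of the spread end measures converge by Lemma \ref{lem:sob}(i). From now on $h$ is fixed, and all further errors can be made arbitrarily small.

Let $m\,a_{QQ'}$ be the mass of the paths from $c_Q$ to $c_{Q'}$. Multiplying each of these finitely many classes by a factor close to $1$, we may assume that the $a_{QQ'}$ are rational and still have sum $1$. In the uniform case we can also keep the row and column sums equal to $h^2/\ell^2$, because rational points are dense in an affine space defined over $\mathbb Q$. We call the resulting curve $\tilde\mu$.

\step{Step 2: Sampling.} Let $k$ be a large multiple of the denominators. Draw $ka_{QQ'}$ independent paths from each class and give each the mass $m/k$. The random curve $\nu$ has the same end measures as $\tilde\mu$, and $\mathbb E\nu_t=\tilde\mu_t$. By the law of large numbers, with probability tending to $1$ it is uniformly close to $\tilde\mu$, and the kinetic energy of its paths is close to its expectation. When $\tilde\mu_t$ is atomic, $\nu_t$ is almost surely carried by its atoms, and $\mathbb EP(\nu_t)\le P(\tilde\mu_t)$ by Jensen's inequality. By Markov's inequality, the event $\int P(\nu_t)dt\le\int P(\tilde\mu_t)dt+h$ has probability bounded below independently of $k$. We fix a realization with all these properties.

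\step{Step 3: Affine interpolation.} At each time, the relation $\gamma_i(t)=\gamma_{i'}(t)$ defines a partition of $\{1,\dots,k\}$, which determines $P(\nu_t)$. Let $\theta>0$. By the Lebesgue density theorem and the Vitali covering theorem, there are finitely many disjoint short intervals, covering all times up to measure $\theta$, with the following property. In each of them one partition occurs at both endpoints and on a fraction at least $1-\theta$ of the interval.

Subdivide the gaps finely and interpolate all paths affinely between the resulting times. This does not increase their kinetic energy. On a selected interval, paths in the same block of its partition now coincide. So the integral of $P$ there is at most $(1-\theta)^{-1}$ times its former value. The gaps contribute at most $\theta(mk)^{1/2}$. Take $\theta$ small. Finally move the interior nodes slightly off the grid lines, keeping coinciding nodes together.
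\end{proof}

\subsection{Construction of the flux tubes}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Fix an $h$-network $\nu$ and $\theta>0$. We construct pairs with
\begin{equation}\label{goal}
\limsup\frac F{p^2E_0}\le\Big(1+\frac\theta S\Big)I(\nu)+\bar\lambda\sum_\pm\|\bar\nu_\pm\|_\ell^2+Ch^{1/2},
\end{equation}
where $C$ does not depend on $h$, $\nu$ or $\theta$. If $\bar\lambda=\infty$, the $\bar\nu_\pm$ are uniform and the middle term is $0$. For $p=1$, the flux $\beta_t$ will be within $Ch+o(1)$ of $\nu_t$ in the bounded Lipschitz distance, uniformly in $t$. Lemma \ref{lem:network} and a diagonal argument then conclude. In Steps 1 to 4 we assume $p=1$.

\step{Step 1: The normal region.} Let $N=m\Phi/(2\pi)$ be the number of flux quanta. Choose $i_*\in\N$ with $2^{i_*}\sim\Phi^{1/4}$. Let $n$ be the largest multiple of $4^{i_*}$ with $kn\le N$, and let $n'=N-kn\les_\nu\Phi^{1/2}$. Each path will carry $n$ quanta. At the critical field they occupy the rescaled area
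\[
a^2=\frac{2\pi n}{b_cL_0^2}=(1+o(1))\frac mk\eps^2.
\]
In the variables $(y,t)$ we build moving compact sets $\omega_t$ and a velocity $v$ with $\partial_t\chi_\omega+\nabla\cdot(\chi_\omega v)=0$.

Besides translations we use one deformation. Consider two sets $\{r\le R_0(\vartheta)\}$ and $\{r\le R_1(\vartheta)\}$ of equal area, in polar coordinates, with $R_0,R_1$ positive and Lipschitz. For $t\in[0,1]$ set
\[
R^2=(1-t)R_0^2+tR_1^2,\qquad\zeta=\frac{r^2}{2R^2}\int_0^\vartheta(R_1^2-R_0^2).
\]
The field $v=(\partial_2\zeta,-\partial_1\zeta)$ is bounded and divergence free. It transports $\{r\le R\}$, because $\frac d{d\vartheta}\zeta(R,\vartheta)=\frac12\partial_tR^2$.

\emph{Edges.} The graphs of the $\gamma_i$ form a finite graph with straight edges. Along an edge $e$ carrying $k_e$ paths, we translate a disk of area $k_ea^2$ centered on the edge.

\emph{Vertices.} Near a vertex $(y_0,t_0)$ we use the coordinates $((y-y_0)/a,(t-t_0)/a)$, in which the adjacent tubes do not depend on the parameters. The incoming edges have distinct velocities. So their disks are far apart before time $-\Lambda$, if $\Lambda=\Lambda(\nu)$ is large. During $[-\Lambda,0]$ we first deform each disk, about its center, into a $k_e\times1$ rectangle. We then translate these rectangles, keeping them disjoint, until at time $0$ they lie side by side and form a $(\sum k_e)\times1$ rectangle centered at the origin. The outgoing edges have the same $\sum k_e$ and are treated in reverse. At a vertex of height $\pm(1-\delta)$ there are edges on one side only. There we merge them in a shorter time, and then deform the rectangle into a square.

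\emph{Boundary layers.} If $k_Q\ge1$ paths end at $c_Q$, we have at time $1-\delta$ a square of area $k_Qa^2$ centered at $c_Q$. For $i=0,\dots,i_*-1$, cut each square into four and translate the pieces, in time $2\delta3^{-i-1}$, to the centers of the four dyadic subcells of the next generation. Then keep the squares at rest until $t=1$. We do the same near $t=-1$. For small $a$ the pieces move apart, stay in their dyadic cells, and remain at distance at least $2^{-i_*-2}h$ from the grid lines.

\emph{The spare tube.} The remaining $n'$ quanta are carried by a disk at rest. We center it at a point of a grid line that no path visits. Its radius is $\les_\nu\eps\Phi^{-1/4}=o(2^{-i_*})$, so it meets nothing else.

Each $\omega_t$ is a finite disjoint union of closed Jordan domains, and each of them carries an integer number of quanta. Some vertical line through another point of the grid lines misses $\omega$.

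\step{Step 2: The fields.} We return to the original variables, keep the name $\omega$, and extend it periodically. In the sample set
\[
B=b_c\chi_\omega\Big(\frac{L_0}Tv,1\Big),
\]
and use the harmonic extension outside. Then $\nabla\cdot B=0$. Choose $A\in H^1_{\rm loc}$ with $\curl A=B$ and $\nabla\cdot A=0$. It is smooth and curl free in the complement $O$ of $\omega$ in the sample.

The horizontal slices of $O$ are connected, and the circulation of $A$ along a loop in a slice lies in $2\pi\Z$. Define $\Theta=\exp(i\int A)$ on $O$, integrating from a base point first along the vertical line of Step 1 and then within the slice. This is well defined. A path in a slice can be moved slightly up or down within $O$, so $\Theta$ is smooth and $\nabla_A\Theta=0$. Set
\[
f=\min\big(1,\operatorname{dist}(x',\omega_{x_3})\big),\qquad u=f\Theta.
\]
The slices $\omega_{x_3}$ move with speed $\les_\nu\Phi^{-1/4}(3/2)^{i_*}\to0$. Hence $|\nabla_Au|=|\nabla f|\le2$ and $j=0$, and the pair is admissible. The density $g+|(\nabla_Au)_3|^2$ is bounded, and it vanishes a.e. outside $\{0<f<1\}$.

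We estimate the interior energy away from the edges. A vertex has height $O_\nu(\eps T)$. In its slices the area of $\{0<f<1\}$ is $O_\nu(\Phi^{1/2})$, and $|v|\les_\nu1$. It therefore costs $O_\nu(\eps E_0)$. The spare tube costs $O_\nu(T\Phi^{1/4})=o(E_0)$. In the boundary layers every square carries at least one quantum, so its side is at least $1$. At stage $i$ the area of $\{0<f<1\}$ in a slice is thus
\[
\les\sum_Q2^i(k_Qn)^{1/2}\les2^i\Phi^{1/2}/h,
\]
and $|v|\les(3/2)^ih/\delta$. As in \eqref{tree}, the layers cost at most $CE_0(\delta/h+h^2/\delta)\les h^{1/2}E_0$, with constants independent of $\nu$.

\step{Step 3: The profile along the edges.} Consider an edge with axis $X(x_3)$, $n_e=k_en$ quanta and radius $R$, so that $b_cR^2=2n_e$ and $|\dot X|\les_\nu\Phi^{-1/4}$. Between its two vertex regions, the tube is at distance $\gtrsim_\nu\Phi^{1/2}$ from the rest of each slice of $\omega$. Let $(r,\vartheta)$ be the polar coordinates of $x'-X(x_3)$ and let $s=(r^2-R^2)/(2R)$. In a neighborhood of the tube, up to a change of gauge,
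\[
u=fe^{in_e\vartheta},\qquad A=(n_e-Rq_0(s))\nabla\vartheta,\qquad q_0(s)=b_c\max(-s,0).
\]
Indeed, the two potentials have the same curl, and both phases are covariantly constant for $r>R$.

Replace $(f,q_0)$ by the profile $(\bar f(s),\bar q(s))$ of Lemma \ref{lem:profile}, interpolating linearly over a unit height at both ends. The two profiles differ only in a layer $|r-R|\les_\theta1$, in which $\nabla_Au$ and $B$ remain bounded. The interpolation therefore costs $O_\theta(R)=o(E_0)$. In between,
\[
B_3=-\bar q'(s),\qquad B'=B_3\dot X,\qquad(\nabla_Au)_3=-\dot X\cdot\nabla_A'u,\qquad|\nabla_A'u|^2=\frac{r^2}{R^2}\bar f'^2+\frac{R^2}{r^2}\bar f^2\bar q^2.
\]
Since $r\,dr=R\,ds$ and $r/R\to1$ in the layer, the energy per unit height is at most
\[
2\pi R\,(S+\theta+o(1))+(1+o(1))\,2\pi b_cn_e|\dot X|^2.
\]
Now $2\pi RS=K(2\pi n_e)^{1/2}$ and $2\pi n_e=(1+o(1))\Phi k_em/k$. By \eqref{units}, the edges cost at most $E_0((1+\theta/S)I(\nu)+o(1))$.

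\step{Step 4: The exterior energy.} Let $\ell'=L/L_0$. Apart from the spare tube, $\beta_{\pm1}$ is obtained from $\frac{kn}N\bar\nu_\pm$ by concentrating the mass of each dyadic cell of generation $i_*$ on a square of side $\sim_\nu\eps2^{-i_*}$. There are $O_\nu(4^{i_*})$ such squares, each of mass $O_\nu(4^{-i_*})$. By \eqref{kernel}, the squared norm of the spare disk is $\les(n'/\Phi)^{3/2}/\eps$. With Lemma \ref{lem:sob}(ii) and \eqref{sizes} we get
\[
\|\beta_{\pm1}-\bar\nu_\pm\|_{\ell'}^2\les_\nu\frac{2^{-i_*}}\eps+\frac{\Phi^{-3/4}}\eps+\Big(\frac{n'}N\Big)^2\les_\nu\frac{\Phi^{-1/4}}\eps\sim\frac\eps\lambda.
\]
Hence $\lambda\|\beta_{\pm1}\|^2_{\ell'}\to\bar\lambda\|\bar\nu_\pm\|_\ell^2$, where \eqref{kernel} is used if $\ell=\infty$. This proves \eqref{goal} for $p=1$. The claim on $\beta_t$ holds because, up to a vanishing error in total variation, the flux of each path stays within distance $Ch+o(1)$ of that path.

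\step{Step 5: Several blocks.} For general $p$, repeat the construction in $p^2$ blocks of side $l=L/p$, with $N$ quanta in each. There remain $N'=bL^2/(2\pi)-p^2N<p^2$ quanta. Order the blocks so that consecutive ones share a side. Select $N'$ of them, in such a way that for each $i$ the number selected among the first $i$ is $\lfloor iN'/p^2\rfloor$. In each selected block, enlarge the spare tube by one quantum. Steps 2 and 3 apply without change.

On each face this adds the flux $b_c\sum\chi_{E_i}$, where $E_i$ has area $2\pi/b_c$ and lies in the $i$-th selected block. By Lemma \ref{lem:sob}(ii), spreading each of these quanta over its block is a change of squared norm $O(p^2)$. The spread flux minus its mean is a function $\zeta$ with $|\zeta|\les l^{-2}$. By the choice of the blocks, $\zeta=\nabla'\cdot V$ for a field $V$ that carries less than one quantum from each block to the next, so that $|V|\les l^{-1}$. Hence $\|\zeta\|_L^2\les\|\zeta\|_{L^2}\|V\|_{L^2}\les p^2/l$. The added flux therefore has squared norm $O(p^2)=o(p^2E_0)$, and \eqref{goal} follows from the triangle inequality.
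\end{proof}

\end{document}
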